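\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SAut}{\operatorname{SAut}}
\newcommand{\SOut}{\operatorname{SOut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\grp}[1]{\langle #1\rangle}

\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
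\newtheorem{defn}[thm]{Definition}

\title[Outer automorphism groups of graph products]{Outer automorphism groups of graph products: congruence quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a free product of at least three non-trivial finite groups, other than $\Z_2\ast\Z_2\ast\Z_2$. We show that for every $r\geq 2$ there is a finite-index subgroup of $G$ whose quotient by torsion is the free group $F_r$, and whose stabilizer in $\Aut(G)$ induces all of $\SAut(F_r)$. Any finite number of these actions can be made independent. The excluded group has no such action with $r\geq 3$.

The result extends to graph products of abelian groups under a condition on the labelled graph. It gives arithmetic quotients $\SL(r,\Z)$ of every rank on the homology of finite-index subgroups, and shows that the congruence completion of the outer automorphism group virtually maps onto a non-abelian free profinite group.
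\end{abstract}

\maketitle

Let $\Gamma$ be a finite simplicial graph with a cyclic group attached to each vertex. The \emph{graph product} of these groups is the quotient of their free product in which the groups at the two ends of each edge commute. Free products of cyclic groups, right-angled Artin groups (RAAGs) and right-angled Coxeter groups (RACGs) all arise in this way. We write $W_n$ for the free product of $n$ copies of $\Z_2$.

A good deal is known about the size of the outer automorphism groups of graph products. Guirardel and Sale determined when the outer automorphism group of a RAAG is SQ-universal, and when it involves all finite groups \cite{GS}. For finite vertex groups, Sale and Susse proved that the outer automorphism group is either virtually abelian or large \cite{SS1}. They went on to prove the Tits alternative for arbitrary finitely generated abelian vertex groups, and to identify the graphs for which the outer automorphism group is virtually nilpotent \cite{SS2}.

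Largeness provides an abundance of abstract quotients, but it does not say which of them can be seen in the action on the group itself. For free groups and surface groups, the standard source of such quotients is the action on the homology of finite-index subgroups. Grunewald and Lubotzky \cite{GL}, and Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM}, showed that many of these actions have arithmetic image. We prove that for free products of finite groups, and for many other graph products, a non-abelian version of this statement holds.

A \emph{free section of rank $r$} of a group $G$ is a pair $(K,N)$, where $K$ has finite index in $G$, the subgroup $N$ is normal in $K$, and $K/N\cong F_r$. Automorphisms of $G$ that preserve $K$ and $N$ act on $F_r$. We call the section \emph{full} if these automorphisms form a finite-index subgroup of $\Aut(G)$ whose image has finite index in $\Aut(F_r)$.

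\begin{thmspecial}\label{thms:free products}
Let $G=A_1\ast\cdots\ast A_n$, where the $A_i$ are non-trivial finite groups. The following are equivalent:
\begin{enumerate}
\item $n\geq 3$ and $G$ is not isomorphic to $W_3$;
\item $G$ has a full free section of rank $r$ for some $r\geq 3$;
\item $G$ has a full free section of rank $r$ for every $r\geq 2$.
\end{enumerate}
In (3), one may take $N$ to be generated by the torsion elements of $K$.
\end{thmspecial}

The rank is not bounded in terms of $G$. For instance $\Out(\Z_2\ast\Z_2\ast\Z_3)$ is virtually free, and yet essentially all of $\Out(F_r)$, for every $r$, appears in its action on finite-index subgroups. The exception has a geometric cause: $\Aut(W_3)$ is virtually a mapping class group, so Hodge theory constrains its homological representations.

The closest earlier work we know of is topological. Hilden \cite{Hilden} and Montesinos \cite{Montesinos} used simple three-fold branched covers to realize mapping classes and handle slides by moving a branch locus. In those constructions the degree is fixed and the branch locus grows with the genus. Here the group $G$ is fixed, and may have only three factors. In a different direction, Marchand used characteristic abelian covers to embed outer automorphism groups of free products into those of free groups \cite{Marchand}. Varghese showed that for $n\geq4$ and $d<n-1$ every homomorphism from $\Aut(W_n)$ itself to $\Aut(F_d)$ has finite image \cite{Varghese}.

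We prove a more precise statement, which also applies to graph products. Let $\SAut(F_r)$ be the index-two subgroup of $\Aut(F_r)$ acting on $\Z^r$ with determinant one, and let $\SOut(F_r)$ be its image in $\Out(F_r)$. For a graph product $G$, let $\cP(G)$ be the subgroup of $\Aut(G)$ generated by partial conjugations. The other terms are defined in Section~\ref{sec:prelim}.

\begin{thmspecial}\label{thms:main}
Suppose that either
\begin{itemize}
\item $G$ is as in Theorem~\ref{thms:free products}(1), and $\cA=\Aut(G)$; or
\item $G$ is the graph product on a labelled graph that contains an FSIL whose vertices do not all have order $2$, or two distinct FSILs with two vertices in common, and $\cA=\cP(G)$.
\end{itemize}
Let $r_1,\ldots,r_m\geq 2$. Then there are free sections $(K_j,N_j)$ of $G$ of rank $r_j$, and a congruence subgroup $\cO$ of $\cA$ preserving all of them, whose action on the groups $K_j/N_j$ is a surjection
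\[
\cO\longrightarrow \SAut(F_{r_1})\times\cdots\times\SAut(F_{r_m}).
\]
This map takes inner automorphisms to inner automorphisms, so it induces a surjection from the image of $\cO$ in $\Out(G)$ onto $\prod_j\SOut(F_{r_j})$.
\end{thmspecial}

When all vertex groups are finite, and in particular for RACGs, $\cP(G)$ has finite index in $\Aut(G)$ \cite[Proposition~3.1]{SS2}. When $G$ is a free group of rank at least three, the second case applies and $\cP(G)$ is the McCool group, also known as the pure loop braid group.

Abelianizing the sections gives an analogue of the theorem of Grunewald and Lubotzky.

\begin{corspecial}\label{cor:arithmetic}
In the setting of Theorem~\ref{thms:main}, there is a finite-index characteristic subgroup $M$ of $G$ such that $H_1(M;\Q)$ has an $\cO$--equivariant quotient $\bigoplus_j\Q^{r_j}$, on which $\cO$ acts as $\prod_j\SL(r_j,\Z)$.
\end{corspecial}

Taking rank two, and using Asada's solution of the congruence subgroup problem for $F_2$ \cite{Asada,BER}, we find that largeness is visible in the congruence topology.

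\begin{corspecial}\label{cor:congruence}
In the setting of Theorem~\ref{thms:main}, the congruence completion of the image of $\cA$ in $\Out(G)$ has an open subgroup that maps continuously onto a non-abelian free profinite group.
\end{corspecial}

These results stop short of two harder questions. They do not decide whether the groups $\Out(G)$, or the McCool groups, are linear, nor whether they have the congruence subgroup property. We also do not claim that the graph condition in Theorem~\ref{thms:main} is necessary.

The proof builds a finite $G$--set out of a chain of ``rings'', each of which contributes one generator of $F_r$. We then find words in two of the free factors that fix every point of the set, and wind around a ring at only two points. Partial conjugation by such a word induces a single Nielsen transformation. Our use of a long prime cycle to obtain alternating monodromy is borrowed from the coset diagram arguments of Conder \cite{Conder} and Everitt \cite{Everitt}.

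Section~\ref{sec:prelim} fixes notation and describes how a partial conjugation acts on a finite cover. Rings are constructed and studied in Section~\ref{sec:rings}, and assembled into chains in Section~\ref{sec:chains}. In Section~\ref{sec:proofs} we deduce Theorem~\ref{thms:main} and its corollaries. Section~\ref{sec:exception} deals with $W_3$ and completes the proof of Theorem~\ref{thms:free products}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph products}
We follow the conventions of \cite{SS2}. A \emph{labelled graph} $(\Gamma,o)$ is a finite simplicial graph in which each vertex $v$ has a label $o(v)$, either a prime power or $\infty$. The associated graph product is generated by the vertices, with $v$ of order $o(v)$ and with adjacent vertices commuting. Every graph product of finitely generated abelian groups has this form.

We write $\lk(v)$ and $\st(v)$ for the link and star of $v$. If $U$ is a component of $\Gamma\setminus\st(v)$, the \emph{partial conjugation} $\pi^v_U$ conjugates the vertices of $U$ by $v$ and fixes the others.

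A triple $(x,y\mid z)$ is a \emph{SIL} if $x$ and $y$ are distinct and non-adjacent, and $z$ lies in a component of $\Gamma\setminus(\lk(x)\cap\lk(y))$ containing neither $x$ nor $y$ \cite{GPR}. A set $\{x,y,z\}$ is an \emph{FSIL} if $(x,y\mid z)$, $(y,z\mid x)$ and $(z,x\mid y)$ are all SILs \cite{SS1}.

\begin{lem}\label{lem:FSIL}
Let $\{x,y,z\}$ be an FSIL and $L=\lk(x)\cap\lk(y)$. Then $L\subseteq\lk(z)$, and $x,y,z$ lie in distinct components of $\Gamma\setminus L$.
\end{lem}

\begin{proof}
The set $\lk(y)\cap\lk(z)$ separates $x$ from $y$, so it contains $L$. By symmetry, the three pairwise intersections of links are equal. The three SILs now give the second statement.
\end{proof}

\subsection{Congruence subgroups}
Let $G$ be finitely generated and $\cA\leq\Aut(G)$. A \emph{congruence subgroup} of $\cA$ is a subgroup containing the kernel of $\cA\to\Aut(G/M)$ for some finite-index characteristic subgroup $M$ of $G$. The images of these subgroups in $\Out(G)$ are the congruence subgroups of the image of $\cA$. Completing with respect to them gives the \emph{congruence completion}.

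\begin{lem}\label{lem:continuity}
If $\cO\leq\Aut(G)$ preserves a free section $(K,N)$, then the preimage in $\cO$ of a congruence subgroup of $\Aut(K/N)$ is a congruence subgroup of $\cO$.
\end{lem}

\begin{proof}
Let $K_1$ be the preimage in $K$ of a finite-index characteristic subgroup of $K/N$. Choose a finite-index characteristic subgroup $M$ of $G$ inside $K_1$. An automorphism that is trivial on $G/M$ is trivial on $K/K_1$.
\end{proof}

\subsection{The graph of a finite $G$--set}
Let $G=A_1\ast\cdots\ast A_n$ be any free product, acting on the right on a finite set $X$. An $A_i$--orbit with at least two points is called an \emph{$A_i$--block}. Let $\Theta(X)$ be the bipartite graph whose vertices are the points of $X$ and the blocks, in which each block is joined to each of its points. It is connected exactly when $X$ is transitive.

For $x\in X$ and $a\in A_i$, let $[x,a]$ be the path from $x$ to $xa$ through the $A_i$--block containing $x$. If there is no such block, take the constant path. Up to homotopy relative to endpoints we have $[x,aa']=[x,a][xa,a']$ for $a,a'\in A_i$. Hence the rule
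\[
[x,gh]=[x,g]\,[xg,h]
\]
defines a homotopy class $[x,g]$ of paths from $x$ to $xg$ for every $g\in G$.

\begin{lem}\label{lem:BassSerre}
Suppose $X$ is transitive, and let $K$ be the stabilizer of a point $x_0$. Then $g\mapsto[x_0,g]$ is a surjection $K\to\pi_1(\Theta(X),x_0)$. Its kernel $N$ is generated by the subgroups $K\cap gA_ig^{-1}$.
\end{lem}

\begin{proof}
View $G$ as the fundamental group of a star of groups, with trivial group at the centre and the $A_i$ at the ends. The quotient of the Bass--Serre tree by $K$ is $\Theta(X)$, with an extra leaf for each one-point orbit of a factor. The lemma is then the usual description of $K$ modulo its vertex stabilizers \cite[I.5.4]{Serre}.
\end{proof}

So $(K,N)$ is a free section of $G$. If the $A_i$ are finite, then $N$ is generated by the torsion elements of $K$.

Let $\Aut_X(G)$ be the group of automorphisms $\varphi$ with $x\varphi(g)=xg$ for all $x\in X$ and $g\in G$. When $G$ is finitely generated this is a congruence subgroup. Its elements preserve $K$, and those that send each $A_i$ to a conjugate of itself also preserve $N$.

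For an element $w$ of the free product of the factors other than $A_i$, let $\tau_{A_i}^w$ be the automorphism that sends $a\in A_i$ to $waw^{-1}$ and fixes the other factors pointwise.

\begin{lem}\label{lem:twist}
Suppose $w$ acts trivially on $X$. Then $\tau_{A_i}^w\in\Aut_X(G)$. The automorphism it induces on $\pi_1(\Theta(X),x_0)$ replaces each edge running from a point $x$ to an $A_i$--block by the loop $[x,w]$ followed by that edge, and fixes all other edges.
\end{lem}

\begin{proof}
The first statement is clear. For $a\in A_i$ we have
\[
[x,waw^{-1}]=[x,w]\,[x,a]\,[xa,w]^{-1}.
\]
This is the stated substitution if $x$ lies in an $A_i$--block, and is trivial otherwise. The paths traced by the other factors are unchanged.
\end{proof}

\subsection{Generators for $\SAut(F_r)$}
Let $z_1,\ldots,z_r$ be a basis of $F_r$. The Nielsen transformations $\lambda_{ij}\colon z_i\mapsto z_jz_i$ and $\rho_{ij}\colon z_i\mapsto z_iz_j$, each fixing the other basis elements, generate $\SAut(F_r)$ \cite{Gersten}. We need only a few of them.

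\begin{lem}\label{lem:generation}
For $r\geq2$, the group $\SAut(F_r)$ is generated by $\lambda_{12}$ together with $\rho_{i,i+1}$ and $\lambda_{i+1,i}$ for $1\leq i<r$.
\end{lem}

\begin{proof}
First let $r=2$. The element $\rho_{12}\lambda_{12}^{-1}$ is the inner automorphism by $z_2^{-1}$. Conjugating it by $\lambda_{21}$ gives the inner automorphism by $(z_1z_2)^{-1}$, so we obtain all inner automorphisms. The images of $\rho_{12}$ and $\lambda_{21}$ generate $\SOut(F_2)=\SL(2,\Z)$, which proves this case.

In general, let $S$ be the subgroup generated by the listed elements. Let $S_i$ be the copy of $\SAut(F_2)$ that acts on $\grp{z_i,z_{i+1}}$ and fixes the other basis elements. We have shown $S_1\leq S$. If $S_{i-1}\leq S$, then $S$ contains the automorphism inverting $z_{i-1}$ and $z_i$. This conjugates $\rho_{i,i+1}$ to $\lambda_{i,i+1}^{-1}$, so $S_i\leq S$ by the case $r=2$.

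Thus $S$ contains every $S_i$. These subgroups contain signed permutations of the basis inducing all adjacent transpositions. Conjugating by them, we see that $S$ contains all Nielsen transformations.
\end{proof}

\section{Rings}\label{sec:rings}

In this section and the next, $G=A\ast B\ast C$. For each $D\in\{A,B,C\}$ we fix a finite transitive $D$--set $\Omega_D$, a subgroup $D_0\leq D$ that acts on $\Omega_D$ through an abelian group, and a $D_0$--orbit $\omega_D\subseteq\Omega_D$. We assume that one of the following holds:
\begin{enumerate}
\item[(I)] $A_0,B_0,C_0$ are cyclic, $|\omega_A|,|\omega_B|\geq2$ and $|\omega_C|\geq3$;
\item[(II)] $A_0,B_0$ are cyclic, $|\omega_A|=|\omega_B|=2$, and $C_0$ acts on $\omega_C$ as the regular Klein four-group.
\end{enumerate}
For $D\in\{A,B\}$, let $H_D=C_0\ast D_0$. In an $H_D$--set we refer to the blocks of $C_0$ and $D_0$ as $C$--blocks and $D$--blocks.

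\begin{defn}\label{defn:ring}
A \emph{ring of colour $D$} is a finite transitive $H_D$--set $R$ such that:
\begin{enumerate}
\item[(R1)] each $C$--block is isomorphic to $\omega_C$, each $D$--block is isomorphic to $\omega_D$, and each of $C_0$ and $D_0$ fixes a point of $R$;
\item[(R2)] $\Theta(R)$ contains exactly one embedded cycle, and this passes through at least two $C$--blocks;
\item[(R3)] $|R|\geq7$, and the image of $H_D$ in $\Sym(R)$ contains $\Alt(R)$.
\end{enumerate}
\end{defn}

\subsection{Existence}

\begin{lem}\label{lem:rings exist}
There are arbitrarily large rings of each colour.
\end{lem}

\begin{proof}
We obtain (R3) from the following criterion. A transitive subgroup of $\Sym(R)$ that contains a $p$--cycle, for a prime $p$ with $|R|/2<p\leq|R|-3$, contains $\Alt(R)$. Indeed, a non-trivial system of imprimitivity would have fewer than $p$ parts, each with fewer than $p$ points, and no $p$--cycle preserves such a partition. So the group is primitive, and Jordan's theorem applies \cite[Theorem~3.3E]{DM}.

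Let $d$ generate $D_0$.

\medskip
\noindent\textit{Case (I).} Let $c$ generate $C_0$, and put $\gamma=|\omega_C|$, $\delta=|\omega_D|$ and $s=\gamma+\delta-2$. Choose $k\geq3$ with $k\equiv\delta-2 \pmod s$.

Start with points $x_t,y_t$ for $t\in\Z/k$. Put $x_t$ and $y_t$ in a $C$--block with $x_tc=y_t$. Put $y_t$ and $x_{t+1}$ in a $D$--block with $y_td=x_{t+1}$. Fill the remaining places in these blocks with new points, each lying in no other block. The result has $ks$ points, and its graph has a single cycle.

The element $\sigma=cd$ sends $x_t$ to $x_{t+1}$. Starting at $y_t$, it runs through the new points of the $C$--block containing $y_t$, then through the new points of the $D$--block containing $x_t$, and arrives at $y_{t-1}$. So $\sigma$ has two cycles, of lengths $k$ and $ks-k$.

Since $\gamma\geq3$, each $C$--block contains a point fixed by $d$. At one of these points attach a string of $2l+1$ further blocks, of types $D,C,D,\ldots,D$. Each block in the string meets what has already been built in a single point, which after the first step is a new point of the preceding block. Call the result $R$. It satisfies (R1) and (R2), since the last block contains a point fixed by $c$.

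Attaching a block at one point multiplies $\sigma$ by a cycle through that point and the new points. This inserts the new points into the cycle of $\sigma$ containing the attaching point. Hence $\sigma$ has two cycles on $R$, of lengths $k$ and
\[
p=ks-k+(\delta-1)+ls\equiv1\pmod s .
\]
By Dirichlet's theorem, $p$ is prime for infinitely many $l$. When $p$ is a prime larger than $k$, the element $\sigma^k$ is a $p$--cycle and $|R|=p+k$, so the criterion gives (R3).

\medskip
\noindent\textit{Case (II).} Let $c\in C_0$ act non-trivially on $\omega_C$, so that it has two orbits there, each of size two. For $l\geq3$, take pairs $\{x_t,y_t\}$ with $x_tc=y_t$, for $0\leq t\leq l$. Let the pairs numbered $0$ and $3$ make up one $C$--block. Complete each other pair to a $C$--block of its own, using two new points. Add one more point $x_{l+1}$, and let $d$ interchange $y_t$ and $x_{t+1}$ for $0\leq t\leq l$.

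The resulting set $R$ has $4l+1$ points. The point $x_0$ is fixed by $d$, the point $x_{l+1}$ is fixed by $C_0$, and the unique cycle of $\Theta(R)$ passes through three $C$--blocks. The element $cd$ acts as the cycle
\[
(x_0\ x_1\ \cdots\ x_{l+1}\ y_l\ \cdots\ y_0),
\]
of length $2l+3$, and as an involution on the remaining $2l-2$ points. Whenever $2l+3$ is prime, the criterion applies to $(cd)^2$.
\end{proof}

\subsection{Winding vectors}
Let $R$ be a ring of colour $D$, and write $H=H_D$. Fix an oriented edge on the cycle of $\Theta(R)$, and let $u(x,g)\in\Z$ be the signed number of times that $[x,g]$ crosses it. Then
\[
u(x,gh)=u(x,g)+u(xg,h).
\]
If $g$ fixes $x$, then $u(x,g)$ is the class of the loop $[x,g]$ in $\pi_1(\Theta(R),x)\cong\Z$.

Let $P$ be the kernel of the action of $H$ on $R$. The \emph{winding vector} of $w\in P$ is
\[
\nu(w)=(u(x,w))_{x\in R}\in\Z^R .
\]
The map $\nu$ is a homomorphism, and
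\begin{equation}\label{eq:equivariance}
\nu(g^{-1}wg)_{xg}=\nu(w)_x\qquad\text{for all }g\in H.
\end{equation}
We write $e_x$ for the standard basis vector of $\Z^R$ at $x$.

\begin{lem}\label{lem:winding}
For any distinct $x,y\in R$, the vector $e_x-e_y$ is a winding vector.
\end{lem}

\begin{proof}
Let $I$ be the subgroup of $\Z$ consisting of the integers $u(x,w)-u(y,w)$ with $w\in P$. By \eqref{eq:equivariance} and (R3), it does not depend on the pair $x\neq y$. We claim that $I=\Z$.

Suppose instead that $I\subseteq\ell\Z$ for a prime $\ell$, and work modulo $\ell$. Let $H^+$ be the preimage of $\Alt(R)$ in $H$. On the subgroup of $H^+$ fixing $x$ and $y$, the function $g\mapsto u(x,g)-u(y,g)$ is a homomorphism that vanishes on $P$. It therefore factors through $\Alt(R\setminus\{x,y\})$, which is perfect, and so it is zero. As $H^+$ is $2$--transitive, there is consequently a function $\eta$ on ordered pairs of distinct points, with values in $\Z/\ell$, such that
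\[
\eta(xg,yg)=\eta(x,y)+u(x,g)-u(y,g)\qquad\text{for }g\in H^+.
\]
The expression $\eta(x,y)+\eta(y,z)-\eta(x,z)$ is an $H^+$--invariant function of ordered triples of distinct points, so it is constant. After subtracting this constant from $\eta$, we may assume it is zero. Then $\eta(x,y)=f(x)-f(y)$ for some $f\colon R\to\Z/\ell$.

Put $\bar u(x,g)=u(x,g)+f(x)-f(xg)$. This satisfies the same cocycle identity as $u$, and for $g\in H^+$ it does not depend on $x$. Now take any $g\in H$, and take $h\in H^+$ acting as a $3$--cycle. Expanding both sides of $\bar u(x,hg)=\bar u(x,g\cdot g^{-1}hg)$ shows that $\bar u(xh,g)-\bar u(x,g)$ does not depend on $x$. It vanishes when $h$ fixes $x$, so it vanishes for all $x$. Thus $\bar u(\cdot,g)$ is invariant under all $3$--cycles, and is constant.

It follows that $\bar u$ is a homomorphism $H\to\Z/\ell$. By (R1) it vanishes on $C_0$ and on $D_0$, as we see by evaluating at a fixed point of each. So $\bar u=0$, and $u(x,g)\equiv0\pmod\ell$ whenever $g$ fixes $x$. This contradicts the surjectivity in Lemma~\ref{lem:BassSerre}, and proves the claim.

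The winding vectors form an $\Alt(R)$--invariant subgroup of $\Z^R$. By the claim, one of them has coordinates at $x$ and $y$ that differ by one. Subtracting its image under a double transposition $(x\,y)(z\,z')$ gives a winding vector
\[
e_x-e_y+q(e_z-e_{z'}),\qquad q\in\Z.
\]
Subtracting from this its image under a $3$--cycle $(x\,t\,t')$, with $t,t'\notin\{x,y,z,z'\}$, gives $e_x-e_t$. The lemma follows by $2$--transitivity.
\end{proof}

Rings of different sizes can be controlled independently.

\begin{lem}\label{lem:independent}
Let $R_1,\ldots,R_k$ be rings of colour $D$ of pairwise distinct sizes, and let $x,x'\in R_1$ be distinct. Then there is $w\in[H_D,H_D]$ that acts trivially on every $R_i$, has winding vector $e_x-e_{x'}$ on $R_1$, and has winding vector zero on $R_i$ for $i\geq2$.
\end{lem}

\begin{proof}
Let $P_i$ be the kernel of the action of $H=H_D$ on $R_i$. For $i\geq2$, the image of $P_i$ in $\Sym(R_1)$ is normal in $H/P_1$, so it is trivial or contains $\Alt(R_1)$. It is not trivial, because $H/P_1$ is not a quotient of $H/P_i$: their non-abelian composition factors are different. Now consider the normal subgroup
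\[
Q=[H,H]\cap[P_2,P_2]\cap\cdots\cap[P_k,P_k].
\]
An intersection of two normal subgroups contains their commutator, and $\Alt(R_1)$ is perfect. Hence the image of $Q$ in $\Sym(R_1)$ contains $\Alt(R_1)$. Every element of $Q$ acts trivially on $R_i$, with winding vector zero, for $i\geq2$.

Choose $y\in R_1\setminus\{x,x'\}$. By Lemma~\ref{lem:winding} there is $v\in P_1$ with winding vector $e_x-e_y$ on $R_1$. Choose $q\in Q$ with $xq=x'$ and $yq=y$. Then $w=vq^{-1}v^{-1}q$ lies in $Q\cap P_1$. By \eqref{eq:equivariance}, its winding vector on $R_1$ is $(e_x-e_y)-(e_{x'}-e_y)=e_x-e_{x'}$.
\end{proof}

\section{Chains of rings}\label{sec:chains}

We keep the hypotheses of Section~\ref{sec:rings}. The aim of this section is the following.

\begin{thm}\label{thm:chains}
Let $r_1,\ldots,r_m\geq2$. There are finite transitive $G$--sets $X_1,\ldots,X_m$, with base points, such that:
\begin{enumerate}
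\item for $D\in\{A,B,C\}$, each $D$--block of $X_j$ is isomorphic to $\Omega_D$;
\item $\pi_1\Theta(X_j)\cong F_{r_j}$;
\item the centralizer of the image of $G$ in $\Sym(X_j)$ is trivial;
\item the automorphisms $\tau_A^w$ and $\tau_B^w$, for those $w$ that act trivially on every $X_j$, generate a group whose image in $\prod_j\Aut(F_{r_j})$ contains $\prod_j\SAut(F_{r_j})$.
\end{enumerate}
\end{thm}

\subsection{The construction}
We describe one of the sets $X=X_j$, writing $r=r_j$. By Lemma~\ref{lem:rings exist} we may choose rings $R_1,\ldots,R_r$, where the colour $D_i$ of $R_i$ is $A$ for odd $i$ and $B$ for even $i$. We require all the rings, for all values of $j$, to have distinct sizes, larger than $|\Omega_A|$, $|\Omega_B|$ and $|\Omega_C|$.

Blocks of the two types alternate along the cycle of $\Theta(R_i)$. By (R2), the cycle contains a segment
\[
V_i^-,\quad x_i^-,\quad \beta_i,\quad x_i^+,\quad V_i^+,
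\]
where $V_i^-$ and $V_i^+$ are distinct $C$--blocks, $x_i^\pm$ are points, and $\beta_i$ is a $D_i$--block.

For $1\leq i<r$, identify the points of $V_i^+$ with those of $V_{i+1}^-$ by an isomorphism of $C_0$--sets. Consecutive rings have different colours, so each point still lies in at most one block of each type. Next, enlarge every block from a copy of $\omega_D$ to a copy of $\Omega_D$ by adding new points, each of which lies in no other block. Call the resulting set $X$. Let each $D\in\{A,B,C\}$ act on its blocks as it does on $\Omega_D$, and fix all other points. This makes $X$ a transitive $G$--set satisfying (1).

The graph $\Theta(X)$ is obtained by gluing each $\Theta(R_i)$ to the next along a tree, and then adding leaves. Deleting the edge from $\beta_i$ to $x_i^+$, for each $i$, therefore leaves a maximal tree $T$. Take the base point $x_0$ in $V_1^+$. Let $z_i$ be the loop that follows $T$ from $x_0$ to $x_i^-$, crosses $\beta_i$ to $x_i^+$, and returns to $x_0$ in $T$. Then $z_1,\ldots,z_r$ is a basis of $\pi_1(\Theta(X),x_0)$, which proves (2).

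For $D\in\{A,B\}$, the orbits of $H_D$ on $X$ are of two kinds. First there are the rings of colour $D$. Every other orbit is a single point or lies inside a single block, and $H_D$ acts on it through an abelian quotient of one of its two factors.

In particular, $R_1$ is the only $H_A$--orbit of its size. A permutation of $X$ that commutes with $G$ must therefore preserve $R_1$. It commutes with $\Alt(R_1)$, so it fixes $R_1$ pointwise, and by transitivity it is the identity. This proves (3).

\subsection{Nielsen transformations}
Suppose that $|i-i'|=1$, and that $x$ is a point of $R_i\cap R_{i'}$ lying in a $D_i$--block. Let $\varepsilon$ be the edge from $x$ to this block.

\begin{lem}\label{lem:one edge}
There is $w\in H_{D_{i'}}$, acting trivially on all of $X_1,\ldots,X_m$, with the following property. The automorphism $\tau_{D_i}^w$ acts on $\pi_1\Theta(X)$ by replacing $\varepsilon$ with a generator of $\pi_1(\Theta(R_{i'}),x)$ followed by $\varepsilon$, and fixing all other edges. It acts trivially on $\pi_1\Theta(X_k)$ for $k\neq j$.
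\end{lem}

\begin{proof}
By (R1) there is a point $x'\in R_{i'}$ that lies in no $C$--block. It belongs to no other ring, so it lies in no $D_i$--block. Apply Lemma~\ref{lem:independent} to all the rings of colour $D_{i'}$ in $X_1,\ldots,X_m$. We obtain $w$ with winding vector $e_x-e_{x'}$ on $R_{i'}$, and zero on the other rings of that colour.

Since $w$ lies in the commutator subgroup of $H_{D_{i'}}$, it also acts trivially on the orbits of the second kind. The loops it traces there are contained in trees. So $[y,w]$ is trivial for every point $y$ other than $x$ and $x'$, while $[x,w]$ generates $\pi_1(\Theta(R_{i'}),x)$. Now apply Lemma~\ref{lem:twist}. The loop at $x'$ plays no part, because $x'$ is not joined to a $D_i$--block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
Only (4) remains. The tree $T$ meets $\Theta(R_{i'})$ in a maximal tree. So the loop inserted by Lemma~\ref{lem:one edge}, when joined to $x_0$ through $T$, represents $z_{i'}^{\pm1}$. We make three choices of $\varepsilon$.

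First, let $i<r$, $i'=i+1$, and let $\varepsilon$ join $x_i^+$ to $\beta_i$. This edge is crossed only by $z_i$, which runs along it towards $x_i^+$ and then returns in $T$. We obtain $\rho_{i,i+1}^{\pm1}$.

Second, let $i>1$, $i'=i-1$, and let $\varepsilon$ join $x_i^-$ to $\beta_i$. This edge belongs to $T$. However, $x_0$ and all the points $x_k^\pm$ lie in one component of $T\setminus\varepsilon$, because the rest of the cycle of $\Theta(R_i)$ joins $V_i^-$ to $V_i^+$. So again only $z_i$ crosses $\varepsilon$, and it does so once. We obtain $\lambda_{i,i-1}^{\pm1}$.

Third, let $i=1$ and $i'=2$. The cycle of $\Theta(R_1)$ passes through $V_1^+$ between $x_1^+$ and a second point $y$. Let $\varepsilon$ be the edge of the cycle from $y$ to a $D_1$--block. The loops $z_2,\ldots,z_r$ lie in $\Theta(R_2)\cup\cdots\cup\Theta(R_r)$, so they avoid $\varepsilon$. The loop $z_1$ passes from $x_0$ to $y$ through $V_1^+$, crosses $\varepsilon$, and continues once around the cycle. We obtain $\lambda_{12}^{\pm1}$.

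Each of these automorphisms acts trivially on $\pi_1\Theta(X_k)$ for $k\neq j$. By Lemma~\ref{lem:generation}, they generate the $j$th factor $\SAut(F_{r_j})$. As $j$ was arbitrary, (4) follows.
\end{proof}

\section{Free products and graph products}\label{sec:proofs}

To apply Theorem~\ref{thm:chains} to a free product with more than three factors, we group several of them together. The next lemma shows that this does not change the free section.

\begin{lem}\label{lem:regroup}
Suppose $C=A_3\ast\cdots\ast A_n$, and that the graph $\Theta(\Omega_C)$ for this decomposition is a tree. Let $X$ be a finite transitive set for $A\ast B\ast C$ in which each $C$--block is isomorphic to $\Omega_C$. Then the decompositions $A\ast B\ast C$ and $A\ast B\ast A_3\ast\cdots\ast A_n$ give the same subgroup $N$ in Lemma~\ref{lem:BassSerre}.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:BassSerre} to the action of $C$ on each of its orbits. The graph of each orbit is a tree, so every point stabilizer in $C$ is generated by its intersections with conjugates of $A_3,\ldots,A_n$.
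\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:main}]
We first choose data satisfying (I) or (II).

\medskip
\noindent\textit{Case 1. $G=A_1\ast\cdots\ast A_n$ is as in Theorem~\ref{thms:free products}(1).}
Put $\bar G=G$.

Suppose $n=3$, and let each factor act regularly on itself. If some factor has an element of order at least three, call that factor $C$, and (I) holds. Otherwise all three factors are elementary abelian $2$--groups. Since $G\not\cong W_3$, one of them contains a Klein four-group. Call it $C$, and (II) holds.

Suppose $n\geq4$. Let $A=A_1$ and $B=A_2$ act regularly, and let $C=A_3\ast\cdots\ast A_n$. Let $\Omega_C$ consist of a regular $A_3$--block and a regular $A_4$--block meeting in one point, with any further factors acting trivially. Its graph is a tree. If $a_3\in A_3$ and $a_4\in A_4$ are non-trivial, then the orbit of the common point under $a_3a_4$ has at least three points. So (I) holds.

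\medskip
\noindent\textit{Case 2. $G$ is a graph product.}
Suppose there is an FSIL $\{x,y,z\}$ with $o(z)\neq2$, and put $Z=\{z\}$. If there is none, then we have FSILs $\{x,y,z\}$ and $\{x,y,z'\}$ in which all vertices have order two, and we put $Z=\{z,z'\}$. By Lemma~\ref{lem:FSIL}, the vertices $x$ and $y$ are not adjacent to each other or to $Z$. Killing all other vertices gives a retraction
\[
G\to\bar G=A\ast B\ast C,\qquad A=\grp{x},\quad B=\grp{y},\quad C=\grp{Z}.
\]
Its kernel is preserved by $\cP(G)$.

The group $C$ is cyclic of order at least three (possibly infinite), or a Klein four-group, or $\Z_2\ast\Z_2$. In the first two situations take regular actions of finite quotients, with $|\Omega_A|,|\Omega_B|\geq2$ and $|\Omega_C|\geq3$. In the third, take the three-point set $\Omega_C$ used in Case~1. In each situation (I) or (II) holds.

The automorphisms of $\bar G$ induced by $\cP(G)$ send each vertex to a conjugate of itself. So they send each freely indecomposable factor of $\bar G$ to a conjugate of itself.

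We check that the induced automorphisms include every $\tau_A^w$ and $\tau_B^w$. By symmetry, it is enough to consider $\tau_A^v$ for $v\in\{y\}\cup Z$. Let $L=\lk(x)\cap\lk(y)$. By Lemma~\ref{lem:FSIL} we have $L\subseteq\st(v)$. So the component $U$ of $x$ in $\Gamma\setminus\st(v)$ lies in the component of $x$ in $\Gamma\setminus L$, which misses $\{y\}\cup Z$. Hence $\pi^v_U$ induces $\tau_A^v$.

\medskip
In both cases, apply Theorem~\ref{thm:chains} to $\bar G$. Let $(K_j,N_j)$ be the preimage in $G$ of the free section that Lemma~\ref{lem:BassSerre} associates to $X_j$. In Case~1, Lemma~\ref{lem:regroup} shows that $N_j$ is generated by the torsion elements of $K_j$.

Let $\cO_1$ consist of the elements of $\cA$ whose induced automorphism of $\bar G$ lies in $\Aut_{X_j}(\bar G)$ for every $j$. This is a congruence subgroup of $\cA$, and it preserves each $K_j$. It also preserves each $N_j$. In Case~1 this is because $N_j$ is generated by torsion. In Case~2 it follows from Lemmas~\ref{lem:BassSerre} and~\ref{lem:regroup}, since the indecomposable factors of $\bar G$ are preserved up to conjugacy.

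Let $\cO$ be the preimage in $\cO_1$ of $\prod_j\SAut(F_{r_j})$. The determinant of an automorphism of $F_r$ can be read from its action on $H_1(F_r;\Z/3)$, so $\cO$ is a congruence subgroup of $\cA$ by Lemma~\ref{lem:continuity}. It maps onto $\prod_j\SAut(F_{r_j})$ by Theorem~\ref{thm:chains}(4).

Finally, suppose conjugation by $g\in G$ lies in $\cO$. Then the permutation of $X_j$ induced by $g$ commutes with $G$, so it is trivial by Theorem~\ref{thm:chains}(3). Thus $g\in K_j$, and conjugation by $g$ is inner on $K_j/N_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arithmetic}]
Let $M$ be a finite-index characteristic subgroup of $G$ contained in every $K_j$. Its image in $K_j/N_j$ has finite index, so the equivariant map
\[
H_1(M;\Q)\to H_1(K_j/N_j;\Q)=\Q^{r_j}
\]
is onto. By Theorem~\ref{thms:main}, $\cO$ acts on $\bigoplus_j\Q^{r_j}$ as $\prod_j\SL(r_j,\Z)$. The summands are therefore irreducible and pairwise non-isomorphic, and so the map to their direct sum is onto as well.
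\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:congruence}]
Apply Theorem~\ref{thms:main} with $m=1$ and $r_1=2$. The image of $\cO$ in $\Out(G)$ maps onto $\SOut(F_2)$, and by Lemma~\ref{lem:continuity} this map is continuous for the congruence topologies. Asada's theorem \cite{Asada,BER} states that every finite-index subgroup of $\Aut(F_2)$ is a congruence subgroup. Hence the congruence topology on $\SOut(F_2)$ is its full profinite topology. Now pass to the preimage of a free subgroup of finite index in $\SOut(F_2)=\SL(2,\Z)$, and complete.
\end{proof}

\section{The exceptional group}\label{sec:exception}

The even subgroup $E$ of $W_3$ is characteristic and free of rank two, and restriction to $E$ is well known to give an isomorphism $\Aut(W_3)\to\Aut(E)$. So $(E,1)$ is a full free section of rank two. There are none of higher rank.

We use the following consequence of Deligne's semisimplicity theorem \cite[Proposition~1.13]{Deligne}. For a smooth projective family of curves over a smooth connected quasi-projective complex variety, the monodromy representation on the first complex homology of the fibre is semisimple, and each irreducible summand preserves a non-degenerate Hermitian form.

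\begin{prop}\label{prop:W3}
The group $W_3$ has no full free section of rank $r\geq3$.
\end{prop}

\begin{proof}
Suppose $(K,N)$ is such a section, with stabilizer $\cO$. Choose a finite-index characteristic subgroup $M$ of $W_3$ inside $K\cap E$. Then $H_1(K/N;\C)=\C^r$ is an $\cO$--equivariant quotient of $H_1(M;\C)$. Every finite-index subgroup of $\cO$ acts on $\C^r$ through a finite-index subgroup of $\GL(r,\Z)$, and in particular acts irreducibly.

Identify $E$ with the fundamental group of a once-punctured torus with a base point. Then $\SAut(E)$ is the orbifold fundamental group of the moduli space of genus one curves with two marked points, namely the puncture and the base point. So some finite-index subgroup $\cO'$ of $\cO$ is the fundamental group of a smooth quasi-projective variety, over which the covers of the punctured torus corresponding to $M$ form an algebraic family. The monodromy of this family is the action of $\cO'$ on $H_1(M;\C)$.

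The loops around the punctures span a subrepresentation of $H_1(M;\C)$ with finite image. The quotient by it is the first homology of the compactified curve. The irreducible representation $\C^r$ has infinite image, so it is a summand of that quotient. By Deligne's theorem, it preserves a non-degenerate Hermitian form.

Since $\cO'$ acts by real matrices, $\C^r$ is then isomorphic to its dual. By Zariski density, the same holds for the standard representation of $\SL(r,\C)$. This is false for $r\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:free products}]
Theorem~\ref{thms:main} shows that (1) implies (3), and its proof shows that $N$ may be taken to be generated by torsion. Clearly (3) implies (2).

Assume (2). By Proposition~\ref{prop:W3}, $G$ is not $W_3$. If $n\leq2$, then $\Out(G)$ is finite. In that case the inner automorphisms by elements of $K$ have finite index in $\Aut(G)$, so the stabilizer of any free section $(K,N)$ has finite image in $\Out(K/N)$. This contradicts (2). Hence $n\geq3$, and (1) holds.
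\end{proof}

\end{document}
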